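\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\re}{\textup{Re}}
\newcommand{\im}{\textup{Im}}
\newcommand{\ex}{\mathbb{E}}
\numberwithin{equation}{section}

\begin{document}

\baselineskip=17pt

\title[A short proof of effective universality]{A short proof of effective universality for the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fix $0<r<1/4$. Lamzouri, Lester and Radziwi\l\l\ obtained a rate of convergence in Voronin's universality theorem. They showed that the smoothed distribution of $\max_{|z|\le r}|\zeta(3/4+it+z)-f(z)|$ over $T\le t\le 2T$ is within $(\log T)^{-(3/4-r)/11+o(1)}$ of its limit. We give a short proof of their theorem, which also removes the factor $1/11$ from the exponent. No information on the zeros of $\zeta(s)$ is needed. Besides the Euler product, the arithmetic input consists of the approximation of $\zeta(s)$ by its partial sums and the mean value theorem for Dirichlet polynomials.
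\end{abstract}

\maketitle

\section{Introduction}

In 1914 Bohr and Courant \cite{BC} showed that the values of $\zeta(s)$ on any vertical line in the strip $\frac12<\re(s)<1$ are dense in $\mathbb C$. Sixty years later Voronin \cite{Voronin} passed from values to functions. His universality theorem says that if $0<r<\frac14$, and if $f$ is continuous and zero-free on the disc $|z|\le r$ and analytic inside it, then for each $\varepsilon>0$ the real numbers $t$ with
\begin{equation}\label{universal}
\max_{|z|\le r}\big|\zeta(\tfrac34+it+z)-f(z)\big|<\varepsilon
\end{equation}
form a set of positive lower density. The many developments of this result are surveyed in \cite{Matsumoto}.

Bagchi \cite{Bagchi} explained universality by means of a limit theorem. Attach to the primes independent random variables $X(p)$, each uniform on the unit circle. With probability one, the product
$$
\zeta(s,X)=\prod_p\Big(1-\frac{X(p)}{p^s}\Big)^{-1}
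$$
converges to a holomorphic function in $\re(s)>\frac12$ (see \cite[Chapter 3]{Kowalski}). Bagchi proved that $\zeta(\frac34+z,X)$ is the limit in law of $\zeta(\frac34+it+z)$ when $t$ is drawn uniformly from $[T,2T]$ and $T\to\infty$.

The first rate of convergence is due to Lamzouri, Lester and Radziwi\l\l\ \cite[Theorem 1.1]{LLR}. They proved the formula below with the error term $O\big((\log T)^{-(3/4-r)/11+o(1)}\big)$. In their statement $\omega$ is continuously differentiable with compact support, and $f$ satisfies Voronin's hypotheses on the larger disc $|z|\le(r+\frac14)/2$. The purpose of this paper is to give a simpler proof, which yields the following stronger statement at no extra cost.

\begin{theorem}\label{thm:main}
Fix $0<r<\frac14$, a continuous function $f$ on $|z|\le r$, and a compactly supported Lipschitz function $\omega:\mathbb R\to\mathbb R$. For large $T$,
\begin{align*}
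\frac1T\int_T^{2T}\omega\Big(\max_{|z|\le r}|\zeta(\tfrac34+it+z)-f(z)|\Big)dt
&=\ex\Big(\omega\Big(\max_{|z|\le r}|\zeta(\tfrac34+z,X)-f(z)|\Big)\Big)\\
&\quad+O_{r,f,\omega}\left(\frac{(\log\log T)^3}{(\log T)^{3/4-r}}\right).
\end{align*}
\end{theorem}

For the distribution of $\log\zeta(\sigma+it)$ at a single point, the best known discrepancy bound is $O((\log T)^{-\sigma})$; see \cite{LLR2} and the account in \cite{Nakai}. Theorem \ref{thm:main} attains the same exponent for the whole disc, with $\sigma=\frac34-r$ its leftmost point. It also gives a rate of convergence for the density of the solutions of \eqref{universal} itself, for almost every $\varepsilon$ (Remark \ref{rem:sharp}).

The argument of \cite{LLR} samples $\zeta$ at a growing number of points on the circle $|z|=r$, and bounds the discrepancy of the joint distribution of $\log\zeta$ at these points. It relies on zero density estimates, large deviation bounds for $\zeta'$ and $\arg\zeta$, asymptotics for mixed moments of $\log\zeta$, Beurling--Selberg functions, and regularity of the limiting law. We keep its underlying principle, that moments of order up to about $\log T/\log\log T$ control the averages of band-limited functions, but we need none of these tools.

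Our proof has two steps. Let $P$ be a short initial segment of the Dirichlet series of $\log\zeta$. A truncated exponential series in $P$ is a Dirichlet polynomial whose coefficients lie in $[0,1]$ and initially equal $1$. It is therefore close to $\zeta$ in mean square, and so $\zeta$ may be replaced by $e^P$ without ever taking a logarithm in the critical strip. Since $\omega$ has compact support, the quantity to be averaged is then a bounded Lipschitz function of $P$. Up to a negligible error it depends on only $O(\log\log T)$ Taylor coefficients of $P$. In the second step we approximate it by a polynomial in these coefficients, and average this polynomial term by term.

The individual devices have precedents. Truncated exponentials of prime sums are used by Radziwi\l\l\ and Soundararajan \cite{RS} in their proof of Selberg's central limit theorem, which Roberts \cite{Roberts} made quantitative for bounded Lipschitz test functions. Taylor coefficients were brought to bear on effective universality in \cite{GLMSS}. Our polynomial approximation is the ``FT-mollification'' of Kane, Nelson and Woodruff \cite{KNW}, extended to several variables by Diakonikolas, Kane and Nelson \cite{DKN}. Everything that we need from these sources is proved below.

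\section{Key ingredients and intermediate results}\label{sec:propositions}

Let $\mathcal C$ be the space of continuous complex functions on $|z|\le r$, with norm $\|g\|=\max_{|z|\le r}|g(z)|$. Implied constants depend only on $r$, unless indicated otherwise. We set
$$
\sigma=\frac34-r,\qquad \delta=\frac12\Big(\frac14-r\Big),\qquad y=(\log T)^{1/\delta},\qquad k=\Big\lfloor\frac{\log T}{12\log y}\Big\rfloor .
$$
Thus $k\asymp\log T/\log\log T$, and for large $T$ we have
\begin{equation}\label{parameters}
k\le y\le 2^k\qquad\text{and}\qquad y^{6k}\le T^{1/2}.
\end{equation}

Extend $X$ to a completely multiplicative function on the positive integers. To treat the zeta function and its model together, we let the pair $(\chi,Z)$ have either of two meanings:
\begin{align*}
\chi(n)&=n^{-it}, & Z(z)&=\zeta(\tfrac34+it+z), &&\text{averaged by }\ \ex_T=\frac1T\int_T^{2T}\cdots\,dt;\\
\chi(n)&=X(n), & Z(z)&=\zeta(\tfrac34+z,X), &&\text{averaged by the expectation }\ \ex.
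\end{align*}
A statement about $\ex_*$ is asserted in both cases. We begin by recording three standard facts.

\begin{lemma}\label{lem:standard}
For positive integers $n,n'$, complex numbers $a(n)$, and $|z|\le r+\delta$, we have
\begin{gather}
\big|\ex_T\big(\chi(n)\overline{\chi(n')}\big)-\ex\big(\chi(n)\overline{\chi(n')}\big)\big|\le\frac{2\max(n,n')}{T},\label{orthogonality}\\
\ex_*\Big|\sum_{n\le T}a(n)\chi(n)\Big|^2\ll\sum_{n\le T}|a(n)|^2,\label{meanvalue}\\
\ex_*\Big|Z(z)-\sum_{n\le T}\frac{\chi(n)}{n^{3/4+z}}\Big|^2\ll T^{-2\delta}.\label{partialsum}
\end{gather}
\end{lemma}

\begin{proof}
The $X(n)$ are orthonormal. This gives \eqref{meanvalue} for $\ex$, and \eqref{orthogonality} follows on integrating $(n'/n)^{it}$, since $|\log(n'/n)|\ge1/\max(n,n')$ when $n\ne n'$. For $\ex_T$, the bound \eqref{meanvalue} is the classical mean value theorem \cite[Theorem 9.1]{IK}.

By \cite[Theorem 4.11]{Ti}, for $\frac12\le\re(s)<1$ and $|\im(s)|\le\pi T$ we have
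$$
\zeta(s)=\sum_{n\le T}n^{-s}-\frac{T^{1-s}}{1-s}+O(T^{-1/2}).
$$
The middle term is also $O(T^{-1/2})$ when $\im(s)\asymp T$, which proves \eqref{partialsum} for $\ex_T$. In the random case, replace $Z$ by its partial product over $p\le N$, where $N\ge T$. Expanding this product and using orthonormality bounds the mean square by $\sum_{n>T}n^{-1-2\delta}$, because $\re(\frac34+z)\ge\frac12+\delta$. Now let $N\to\infty$ and apply Fatou's lemma.
\end{proof}

Write $\Lambda_1(n)=\Lambda(n)/\log n$ for $n\ge2$, and $\Lambda_1(1)=0$. Then $0\le\Lambda_1(n)\le1$. Define
$$
P(z)=\sum_{n\le y}\frac{\Lambda_1(n)\chi(n)}{n^{3/4+z}}.
$$
Our first proposition, established in Section \ref{sec:exponential}, allows us to replace $Z$ by $e^P$.

\begin{proposition}\label{prop:exponential}
We have $\ex_*\min\big(1,\|Z-e^P\|\big)\ll1/k$.
\end{proposition}

The second, established in Section \ref{sec:comparison}, shows that $P$ has nearly the same distribution in the two cases.

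\begin{proposition}\label{prop:comparison}
Uniformly over all $1$-Lipschitz functions $G:\mathcal C\to[-1,1]$,
$$
\ex_T\,G(P)=\ex\,G(P)+O\left(\frac{(\log y)^2}{k^{\sigma}}\right).
$$
\end{proposition}

\section{The rate of convergence: Proof of Theorem \ref{thm:main}}\label{sec:proof}

After dividing $\omega$ by a constant, we may assume that it is $1$-Lipschitz and bounded by $1$ in absolute value. The same is then true of the function $F(h)=\omega(\|h-f\|)$ on $\mathcal C$, and our task is to compare $\ex_TF(Z)$ with $\ex F(Z)$. Since $\omega$ has compact support, there is an $R\ge1$ such that $F(h)=0$ whenever $\|h\|>R$.

Put $G(g)=F(e^g)$. We claim that
\begin{equation}\label{lipschitz}
|G(g_1)-G(g_2)|\le2R\,\|g_1-g_2\|\qquad(g_1,g_2\in\mathcal C).
\end{equation}
This is clear if $\|g_1-g_2\|\ge1$, or if $G(g_1)=G(g_2)=0$. Otherwise we may suppose that $\|e^{g_1}\|\le R$, and then
$$
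|G(g_1)-G(g_2)|\le\|e^{g_1}\|\cdot\|e^{g_2-g_1}-1\|\le2R\,\|g_1-g_2\|,
$$
because $|e^u-1|\le2|u|$ for $|u|\le1$.

As $|F(Z)-F(e^P)|\le2\min(1,\|Z-e^P\|)$, Proposition \ref{prop:exponential} gives $\ex_*F(Z)=\ex_*G(P)+O(1/k)$. By \eqref{lipschitz}, Proposition \ref{prop:comparison} applies to $G/(2R)$. Hence
\begin{equation}\label{final}
|\ex_TF(Z)-\ex F(Z)|\ll\frac1k+R\,\frac{(\log y)^2}{k^\sigma}\ll R\,\frac{(\log\log T)^3}{(\log T)^{\sigma}},
\end{equation}
which is the theorem. \qed

\begin{remark}\label{rem:sharp}
Let $D(x)=\mathbb P(\|Z-f\|<x)$ in the random case, and suppose that $D$ is differentiable at $\varepsilon>0$. Since $D$ is monotone, this holds for almost every $\varepsilon$. Put $\eta=(\log\log T)^{3/2}(\log T)^{-\sigma/2}$. On $[0,\infty)$, the indicator function of $[0,\varepsilon)$ lies between two $\eta^{-1}$-Lipschitz functions $\omega_\pm$ with values in $[0,1]$, which agree with it outside $(\varepsilon-\eta,\varepsilon+\eta)$. We have $D(\varepsilon+\eta)-D(\varepsilon-\eta)\ll_{r,f,\varepsilon}\eta$. Applying \eqref{final} to $\eta\omega_\pm$ therefore shows that the proportion of $t\in[T,2T]$ satisfying \eqref{universal} is $D(\varepsilon)+O_{r,f,\varepsilon}(\eta)$.
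\end{remark}

\section{Approximating the zeta function by an exponential: Proof of Proposition \ref{prop:exponential}}\label{sec:exponential}

Since $\chi$ is completely multiplicative and $y^k\le T$, we may write
$$
M(z):=\sum_{j=0}^k\frac{P(z)^j}{j!}=\sum_{n\le T}\frac{a(n)\chi(n)}{n^{3/4+z}},
\qquad
a(n)=\sum_{j=0}^k\frac1{j!}\sum_{\substack{n_1\cdots n_j=n\\ 2\le n_1,\dots,n_j\le y}}\Lambda_1(n_1)\cdots\Lambda_1(n_j).
$$
Without the restrictions $j\le k$ and $n_i\le y$, the last expression would be the $n$-th Dirichlet coefficient of $\exp\big(\sum_n\Lambda_1(n)n^{-s}\big)=\zeta(s)$ in $\re(s)>1$, namely $1$. All its terms are non-negative, and the restrictions are vacuous when $n\le y$, since $y\le 2^k$. Consequently
$$
0\le a(n)\le1\quad\text{for all }n,\qquad a(n)=1\quad\text{for }n\le y.
$$
For $|z|=r+\delta$, it now follows from \eqref{meanvalue} and \eqref{partialsum} that
$$
\ex_*|Z(z)-M(z)|^2\ll T^{-2\delta}+\sum_{n>y}\frac1{n^{1+2\delta}}\ll\frac1{(\log T)^2}
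\qquad\text{and}\qquad
\ex_*|P(z)|^2\ll1.
$$
If $h$ is holomorphic in $|z|<\frac14$, Cauchy's formula gives $\|h\|\le\frac1{2\pi\delta}\int_{|z|=r+\delta}|h(z)|\,|dz|$. By the Cauchy--Schwarz inequality we obtain
\begin{equation}\label{supnorms}
\ex_*\|Z-M\|\ll\frac1{\log T}\qquad\text{and}\qquad\ex_*\|P\|\ll1.
\end{equation}
When $\|P\|\le k/6$, the inequality $j!\ge(j/e)^j$ shows that $\|e^P-M\|\le\sum_{j>k}(e/6)^j\le2^{-k}$. Thus, whatever the size of $P$,
$$
\min\big(1,\|Z-e^P\|\big)\le\|Z-M\|+2^{-k}+\frac{6\|P\|}{k}.
$$
Averaging and using \eqref{supnorms} proves the proposition. \qed

\section{Comparison with the random model: Proof of Proposition \ref{prop:comparison}}\label{sec:comparison}

We need two lemmas. The first is a crude form of a familiar moment bound; compare \cite[Lemma 3]{So} and \cite[Section 4]{LLR}.

\begin{lemma}\label{lem:moments}
There is a constant $C=C(r)\ge1$ such that, if $|b(n)|\le\Lambda_1(n)n^{-\sigma}$ for all $n\le y$, then
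$$
\Big(\ex_*\Big|\sum_{n\le y}b(n)\chi(n)\Big|^{2k}\Big)^{1/(2k)}\le Ck^{1-\sigma}.
$$
\end{lemma}

\begin{proof}
Since $\frac12<\sigma<1$, the terms with $n\le k$ sum to $O(k^{1-\sigma})$, and those with $n=p^\ell$, $\ell\ge2$, sum to $O(1)$. There remains $S=\sum_{k<p\le y}b(p)\chi(p)$. An integer is an ordered product of $k$ primes in at most $k!$ ways. Applying \eqref{meanvalue} to $S^k$, and then the Cauchy--Schwarz inequality to each coefficient, we find
$$
\ex_*|S|^{2k}\ll k!\Big(\sum_{p>k}p^{-2\sigma}\Big)^k\le\Big(\frac{k^{2-2\sigma}}{2\sigma-1}\Big)^k.
$$
The lemma follows from Minkowski's inequality.
\end{proof}

The second lemma follows the construction of \cite[Section 4]{DKN}. We equip $\mathbb R^m$ with the norm $|v|_1=\sum_i|v_i|$, and use the usual multi-index notation.

\begin{lemma}\label{lem:polynomial}
Let $\Phi:\mathbb R^m\to[-1,1]$ be $1$-Lipschitz, and let $\Delta>0$. There is a polynomial $Q(v)=\sum_{|\alpha|<2k}q_\alpha v^\alpha$ with $|q_\alpha|\le\Delta^{|\alpha|}/\alpha!$ such that
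$$
|\Phi(v)-Q(v)|\ll\frac m\Delta+\frac{(\Delta|v|_1)^{2k}}{(2k)!}\qquad\text{for all }v\in\mathbb R^m,
$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
Fix a smooth, real, even function $\psi$ supported in $[-\frac12,\frac12]$, normalized so that the real Schwartz function $\phi(x)=\int\psi(\xi)e^{ix\xi}d\xi$ has $\|\phi\|_{L^2}=1$. Then $K=\phi^2$ is a probability density. Plancherel's theorem gives $\|\phi^{(j)}\|_{L^2}\le2^{-j}$, so by Leibniz's rule and the Cauchy--Schwarz inequality,
$$
\|K^{(\ell)}\|_{L^1}\le\sum_{j=0}^{\ell}\binom{\ell}{j}2^{-j}2^{-(\ell-j)}=1\qquad(\ell\ge0).
$$
Consider
$$
H(v)=\int_{\mathbb R^m}\Phi\Big(v-\frac u\Delta\Big)\prod_{i=1}^mK(u_i)\,du
=\int_{\mathbb R^m}\Phi(u)\prod_{i=1}^m\Delta K\big(\Delta(v_i-u_i)\big)\,du.
$$
The first expression shows that $|H-\Phi|\le(m/\Delta)\int|x|K(x)\,dx$. Differentiating the second shows that $|\partial^\alpha H|\le\Delta^{|\alpha|}$ for every $\alpha$. Let $Q$ be the Taylor polynomial of $H$ at $0$ of order $2k-1$. Its coefficients satisfy the required bound, and by Taylor's theorem
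\[
|H(v)-Q(v)|\le\Delta^{2k}\sum_{|\alpha|=2k}\frac{|v^\alpha|}{\alpha!}=\frac{(\Delta|v|_1)^{2k}}{(2k)!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
Expanding $n^{-z}$ in powers of $z$, we have
$$
P(z)=\sum_{j\ge0}c_j\Big(\frac zr\Big)^j,\qquad c_j=\sum_{n\le y}b_j(n)\chi(n),\qquad b_j(n)=\frac{\Lambda_1(n)}{n^{3/4}}\frac{(-r\log n)^j}{j!}.
$$
The inequality $x^j/j!\le e^x$, with $x=r\log n$ and with $x=3r\log n$, gives
\begin{equation}\label{coefficients}
|b_j(n)|\le\Lambda_1(n)n^{-\sigma}\qquad\text{and}\qquad|b_j(n)|\le3^{-j}.
\end{equation}
Let $d=\lceil2\log y\rceil$ and $m=2d$. Put $w=(\re\,c_0,\im\,c_0,\dots,\re\,c_{d-1},\im\,c_{d-1})\in\mathbb R^m$, and define
$$
\Phi(v)=G\Big(\sum_{0\le j<d}(v_{2j+1}+iv_{2j+2})(z/r)^j\Big)\qquad(v\in\mathbb R^m).
$$
Then $\Phi$ is $1$-Lipschitz with values in $[-1,1]$, and the second bound in \eqref{coefficients} yields
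$$
|G(P)-\Phi(w)|\le\sum_{j\ge d}|c_j|\ll y\,3^{-d}\le\frac1y.
$$
By the first bound in \eqref{coefficients}, Lemma \ref{lem:moments} applies to each $c_j$. Hence $\ex_*|w|_1^{2k}\le(Cmk^{1-\sigma})^{2k}$ by Minkowski's inequality. Let $Q$ be the polynomial given by Lemma \ref{lem:polynomial} with $\Delta=k^\sigma/(2Cm)$. Since $(k/2)^{2k}/(2k)!\le(e/4)^{2k}$, we obtain
\begin{equation}\label{approximation}
\ex_*|G(P)-Q(w)|\ll\frac1y+\frac m\Delta+\frac{(k/2)^{2k}}{(2k)!}\ll\frac{m^2}{k^\sigma}\ll\frac{(\log y)^2}{k^\sigma}.
\end{equation}

It remains to compare the two averages of $Q(w)$. Each coordinate of $w$ is a linear combination of the $\chi(n)$ and $\overline{\chi(n)}$ with $n\le y$. The coefficients do not depend on $\chi$, and their absolute values sum to at most $y$. So for $|\alpha|<2k$, the monomial $w^\alpha$ is a combination of products $\chi(n)\overline{\chi(n')}$ with $n,n'\le y^{2k}$, whose coefficients have absolute sum at most $y^{2k}$. By \eqref{orthogonality},
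$$
|\ex_T\,w^\alpha-\ex\,w^\alpha|\le\frac{2y^{4k}}T.
$$
Moreover $m\Delta\le k\le y$, so that $\sum_\alpha|q_\alpha|\le\sum_{j<2k}(m\Delta)^j/j!\le e\,y^{2k}$. In view of \eqref{parameters}, we conclude that
$$
|\ex_T\,Q(w)-\ex\,Q(w)|\ll\frac{y^{6k}}T\le T^{-1/2}.
$$
Together with \eqref{approximation}, this proves the proposition.
\end{proof}

\end{document}
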